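\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Nb}{\overline{\nabla}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Gravity water waves by averaging over symmetries]{Global gravity water waves in dimension 3\\ by averaging over symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
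We give a short proof of the theorem of Germain, Masmoudi and Shatah that small localized gravity water waves in dimension 3 exist globally and decay like $1/t$. After one normal form transform, all terms of order three and higher are estimated together by H\"older's inequality. This misses the sharp decay by a small power of $t$, which we recover by averaging the Duhamel integral over dilations and rotations close to the identity. No cubic symbol or resonant set is computed.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible, irrotational fluid of infinite depth moves under unit gravity in the region $\{(x,z)\in\R^2\times\R : z<h(t,x)\}$. Let $\Phi$ be its velocity potential, and let $\psi$ and $(V,B)$ be the values of $\Phi$ and $(\nabla_x\Phi,\p_z\Phi)$ on the free surface. In terms of the Dirichlet--Neumann operator $G(h)\psi=B-V\cdot\nabla h$, the motion is governed by \cite{Za,CS}
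\[
\tag{WW}
\begin{cases}
\p_t h=G(h)\psi,\\
\p_t\psi=-h-\frac12|\nabla\psi|^2+\frac12(1+|\nabla h|^2)B^2,\\
(h,\psi)(t=2)=(h_0,\psi_0),
\end{cases}
\]
and the chain rule gives
\begin{equation}\label{VB}
B=\frac{G(h)\psi+\nabla h\cdot\nabla\psi}{1+|\nabla h|^2},\qquad V=\nabla\psi-B\nabla h .
\end{equation}
Set $\Lambda=|D|$, $\omega=\Lambda^{1/2}$, $u=h+i\omega\psi$ and $f=e^{it\omega}u$. Write $u_0,f_0$ for the values of $u,f$ at $t=2$. We measure regularity and linear decay by
\[
\|u\|_{\cH^N}=\|u\|_2+\|h\|_{H^N}+\|(V,B)\|_{H^{N-1/2}},\qquad
\|g\|_D=\sup_{t\ge2}\,t\,\|e^{-it\omega}g\|_{W^{4,\infty}} .
\]

\begin{mainthm}
Let $0<\delta\le 1/50$, let $N\ge 2000/\delta$ be an integer, and put
\[
\|u\|_X=\sup_{t\ge2}\Big(t\|u\|_{W^{4,\infty}}+t^{-\delta}\|u\|_{\cH^N}+t^{-\delta}\|xf\|_2+\|u\|_2\Big).
\]
If $\varepsilon$ is small enough and
\begin{equation}\label{data}
\|u_0\|_{\cH^N}+\|xf_0\|_2+\|f_0\|_D\le\varepsilon,
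\end{equation}
then {\rm(WW)} has a unique global solution, and $\|u\|_X\les\varepsilon$.
\end{mainthm}

\begin{corollary}\label{scat}
As $t\to\infty$, the profile $f(t)$ converges in $H^{(1-3\delta)N}\cap L^2(\jx^{2-4\delta}dx)$.
\end{corollary}

These are the results of Germain, Masmoudi and Shatah \cite{GMS}, with the same relation $N\gtrsim1/\delta$ between the parameters. Condition \eqref{data} is their smallness assumption on the free evolution, written out.

One point in the statement differs from theirs. In \cite{GMS} the top order part of $X$ is printed as $\|u\|_{H^N}$, whereas the energy estimated in Section 2 of that paper is equivalent to $\|u\|^2_{\cH^N}$. For small $u$ one has only
\begin{equation}\label{compare}
\|u\|_{H^{N-1/2}}\les\|u\|_{\cH^N}\les\|u\|_{H^{N+1/2}},
\end{equation}
and the statement with $H^N$ in both hypothesis and conclusion is false (Proposition~\ref{loss}). We have therefore used the norm of their energy. By \eqref{compare}, the printed hypothesis yields all the printed conclusions with $H^{N-3/2}$ in place of $H^N$. The printed conclusion holds unchanged if the data are also small in $H^{N+3/2}$.

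Local well-posedness in dimension 3 is due to Wu \cite{Wu99}; see also Lannes \cite{La05} and Alazard, Burq and Zuily \cite{ABZ}. Global solutions were obtained in \cite{GMS} by the method of space-time resonances, and independently by Wu \cite{Wu11}, under different assumptions, by vector fields in Lagrangian coordinates. The account in the survey \cite{IP} follows \cite{GMS}. Zheng \cite{Zh} reduced the weight to $|x|^\alpha$, $\alpha>0$, using paradifferential quartic energy estimates and Strichartz estimates. Like us, he ignores space resonances. Ifrim, Pineau and Tataru \cite{IPT} have recently removed the weight altogether and reached low regularity. The last two works cover much larger classes of data, for which the decay $1/t$ does not hold.

\subsection*{Averaging over symmetries}
The energy inequality has the form $\cE'\les\|u\|_{W^{4,\infty}}\cE$, up to faster decaying terms, so the decay rate $1/t$ must be propagated with no loss. As in \cite{GMS}, a normal form transform \cite{Sh} replaces the nonlinearity by one, $\cC(u)$, which vanishes to third order. H\"older's inequality gives $\|\cC(u)\|_1+t\|\cC(u)\|_2\les t^{-1+}$. Hence a dyadic piece
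\[
g=\int_T^{2T}e^{is\omega}\cC(u(s))\,ds
\]
of the Duhamel integral satisfies $\|g\|_D\les T^{0+}$. To sum the pieces we need a negative power of $T$, however small.

In \cite{GMS} this gain is the heart of the proof. The cubic terms are computed and sorted by their phases. Some are treated by a second normal form, and the others by an identity valid near the space-time resonant set. Both require bounds for trilinear operators with flag singularities, and the quartic remainder needs a separate analysis by layer potentials.

We use instead the invariance of (WW) under dilations and rotations. The bound on $xf$ implies that a symmetry within distance $\rho=T^{-1/3}$ of the identity changes $u$ very little. Since $\cC$ is locally Lipschitz, it changes $g$ by a negative power of $T$ in the $D$ norm. So $g$ may be replaced by its average over these symmetries. In two dimensions their orbits are open in frequency space, so at unit frequency the average is concentrated in $|x|\les1/\rho$. Its $L^1$ norm is therefore at most $\rho^{-2}\|g\|_2\les T^{-1/3+}$, and the dispersive estimate concludes. This argument (Section~\ref{sec:cubic}) uses nothing about $\cC$ except its size, its Lipschitz constant and its invariance.

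The averaging is a finite difference form of Klainerman's vector field method \cite{Kl}, which was applied to water waves in \cite{Wu11,GMS2}. We are not aware of an earlier use of it in this form. The other ingredients are known. The bootstrap scheme, the normal form and the null structure of the quadratic terms come from \cite{GMS}. The energy estimate uses Alinhac's good unknown \cite{Al} and a smoothing change of variables, as in \cite{La05,La13,AM,ABZ}. The expansion of $G(h)$ by a Neumann series in flattened coordinates is in the spirit of \cite{NR}. We prove everything we need from these. The only facts about (WW) that we quote are local existence and conservation of the Hamiltonian.

\subsection*{Plan of the article}
Section~\ref{sec:energy} contains a formula for $G(h)$ and the energy estimate. The nonlinearity is estimated in Section~\ref{sec:nonlin} and put in normal form in Section~\ref{sec:nf}. Sections~\ref{sec:quad} and~\ref{sec:cubic} treat the resulting quadratic and higher order terms, and Section~\ref{sec:end} concludes. Appendix~\ref{app:lin} collects linear estimates, Appendix~\ref{app:weight} shows that local solutions keep their weight, and Appendix~\ref{app:loss} justifies the choice of $\cH^N$.

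\subsection*{Notation}
The operators $\nabla$, $\dv$ and $\p^\alpha$ act in $x$ only, while $\Nb=(\nabla,\p_z)$. We write $D_t=\p_t+V\cdot\nabla$. The $P_j$, $j\in\mathbb Z$, are radial Littlewood--Paley projections, and $j_\pm=\max(\pm j,0)$. Throughout, $\kappa=\delta/10$. Implicit constants and the meaning of ``small'' depend only on $\delta$ and $N$.

\section{Local existence and energy estimates}\label{sec:energy}

\subsection*{A formula for $G(h)$}
Let $\eta=e^{z\Lambda}h$ on the lower half-space $\R^3_-$. If $\Nb\eta$ is uniformly small, then $(x,z)\mapsto(x,z+\eta)$ is a diffeomorphism onto the fluid domain. Let $\varphi$ and $v$ be the compositions of $\Phi$ and $\Nb\Phi$ with this map. Then
\begin{equation}\label{flat}
\Nb\varphi=v+v_3\Nb\eta,\qquad\text{and}\qquad J:=(1+\p_z\eta)v-(v\cdot\Nb\eta)e_3\quad\text{is divergence free.}
\end{equation}
On $z=0$ we have $v=(V,B)$ and $J_3=G(h)\psi$. Eliminating $v$ gives $J=A\Nb\varphi$, where $A=1+M$ is a symmetric matrix and $M$ is an analytic function of $\Nb\eta$ with linear part
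\[
M_1=\p_z\eta-e_3\otimes\Nb\eta-\Nb\eta\otimes e_3 .
\]
Let $E=\Nb e^{z\Lambda}$, and let $\Pi$ be the orthogonal projection of $L^2(\R^3_-)^3$ onto the gradients of functions vanishing on $z=0$. It commutes with horizontal derivatives. Writing $|F|_s=\|F\|_{L^2_zH^s_x}$, we have
\[
\Pi E=0,\qquad E^*E=\Lambda,\qquad |Eg|_s=\|\omega g\|_{H^s},\qquad \|E^*F\|_2\les|F|_{1/2}.
\]

\begin{lemma}\label{flux}
If $M$ and $\nabla M$ are uniformly small, then
\begin{equation}\label{DN}
\Nb\varphi=(1+\Pi M)^{-1}E\psi,\qquad G(h)\psi=\Lambda\psi+E^*(M\Nb\varphi).
\end{equation}
Moreover, suppose that $\Nb\theta,F\in L^2(\R^3_-)$, that $\theta|_{z=0}=g$, and that $A\Nb\theta+F$ is divergence free. Then the normal trace of this field differs from $G(h)g$ by $O(|F|_{1/2})$ in $L^2$.
\end{lemma}

\begin{proof}
We have $\Pi(A\Nb\theta+F)=0$ and $\Pi\Nb\theta=\Nb\theta-Eg$, so $(1+\Pi M)\Nb\theta=Eg-\Pi F$. The normal trace of a divergence free field is obtained by applying $E^*$, so here it equals $\Lambda g+E^*(M\Nb\theta+F)$. For $F=0$ this is \eqref{DN}. In general it equals $G(h)g+E^*(1+M\Pi)^{-1}F$, and multiplication by $M$ has small norm for $|\cdot|_s$ when $|s|\le1$.
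\end{proof}

In particular $\int gG(h)g\sim\|\omega g\|_2^2$ and $\|\omega^{-1}G(h)g\|_2\les\|\omega g\|_2$.

\subsection*{Local existence}
Let $a=1+D_tB$ be the Taylor coefficient, time derivatives being computed from (WW). We use the following result \cite[Theorem 1.2 and its proof, with $s=N-\frac12$]{ABZ}.

\emph{Let $N\ge3$. If $h,\psi\in H^N$, $V,B\in H^{N-1/2}$ and $a\ge\frac12$ at the initial time, then {\rm(WW)} has a unique local solution such that $h,\psi,V,B$ are continuous with values in these spaces. The time of existence is bounded below in terms of the norms of the data.}

Uniqueness in the Theorem refers to this class. The Hamiltonian $\int h^2+\psi G(h)\psi$ is conserved \cite{Za}, and it is equivalent to $\|u\|_2^2$.

\subsection*{Energy estimates}
For $|\alpha|=N$ put $h_\alpha=\p^\alpha h$ and $\psi_\alpha=\p^\alpha\psi-B\p^\alpha h$. Define
\begin{gather*}
\cE=\int h^2+\psi G(h)\psi+\sum_{|\alpha|=N}\big(ah_\alpha^2+\psi_\alpha G(h)\psi_\alpha\big)\,dx,\\
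b(t)=\sum_{|\gamma|\le2}\|\p_{t,x}^\gamma(V,B)(t)\|_\infty+\sum_{|\gamma|\le1}\|\p_{t,x}^\gamma\Nb\eta(t)\|_\infty .
\end{gather*}

\begin{proposition}\label{energy}
As long as $b$ is small, \eqref{compare} holds, $\cE\sim\|u\|_{\cH^N}^2$, and
\[
|\cE(t)-\cE(s)|\les\int_s^t b\,\cE\,dt' .
\]
\end{proposition}

\begin{proof}
We use the standard product estimate: for $\sigma\ge0$,
\begin{equation}\label{moser}
\|\p^{\gamma_1}F_1\cdots\p^{\gamma_n}F_n\|_{H^\sigma}\les\sum_i\|F_i\|_{H^{|\gamma_1|+\dots+|\gamma_n|+\sigma}}\prod_{l\ne i}\|F_l\|_\infty .
\end{equation}
(For $\sigma=0$ this follows from the Gagliardo--Nirenberg inequalities. For $\sigma>0$, decompose the factor of highest frequency.) Abbreviate $\|u\|_{\cH^N}$ to $\|u\|$. Since $\nabla\psi=V+B\nabla h$, we have $\|u\|_{H^{N-1/2}}\les\|u\|$.

In Steps 1 and 2 we may take $h,\psi\in H^\infty$. Indeed, these steps involve only the spatial part of $b$ and Sobolev norms of $h$ and $\psi$, and they pass to the limit by \eqref{DN}.

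\smallskip\noindent\emph{Step 1: Interior bounds.}
The matrix $\Nb^2\Phi$ is symmetric and trace free, so it is determined by its action on the plane spanned by $e_i+\p_i\eta\,e_3$, $i=1,2$. Thus $\p_zv$ is a linear function of $\nabla v$ whose coefficients are analytic in $\Nb\eta$. The maximum principle for $\Nb\Phi$ and $\Nb^2\Phi$ then gives $\|v\|_\infty+\|\Nb v\|_\infty\les b$. By \eqref{DN} and \eqref{moser}, applied for each $z$,
\[
|\Nb\varphi|_s\les\|\omega\psi\|_{H^s}+b\,|\Nb\varphi|_s+b\,|\Nb\eta|_s .
\]
Consequently
\begin{equation}\label{interior}
|\Nb\eta|_s+|v|_s+|\p_zv|_{s-1}\les\|\omega\psi\|_{H^s}+\|\omega h\|_{H^s},\qquad 1\le s\le N.
\end{equation}
The case $s=N$ and the trace theorem complete the proof of \eqref{compare}. For $s=N-\frac12$ the right side is $\les\|u\|$.

\smallskip\noindent\emph{Step 2: The equation for $h_\alpha$.}
Write $F\equiv F'$ if $|F-F'|_{1/2}\les b\|u\|$. By \eqref{moser} and Step 1, a product of two components of $(\Nb v,\nabla\Nb\eta)$ carrying $N-2$ horizontal derivatives in total is $\equiv0$. Let $\eta_\alpha=\p^\alpha\eta$ and
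\[
\varphi_\alpha=\p^\alpha\varphi-v_3\eta_\alpha,\qquad
J_\alpha=\p^\alpha J-\p_z(\eta_\alpha v)+\big(\Nb\cdot(\eta_\alpha v)\big)e_3 .
\]
Apply Leibniz' rule to \eqref{flat}. The corrections cancel the terms containing $\Nb\eta_\alpha$, and we find
\[
\Nb\varphi_\alpha\equiv\p^\alpha v+\p^\alpha v_3\,\Nb\eta,\qquad
J_\alpha\equiv(1+\p_z\eta)\p^\alpha v-(\p^\alpha v\cdot\Nb\eta)e_3 .
\]
These are the expressions \eqref{flat} with $\p^\alpha v$ in place of $v$, so $J_\alpha\equiv A\Nb\varphi_\alpha$. The field $J_\alpha$ is divergence free, its normal trace is $\p^\alpha G(h)\psi+\dv(Vh_\alpha)$, and $\varphi_\alpha|_{z=0}=\psi_\alpha$. Lemma~\ref{flux} gives
\begin{equation}\label{eqh}
\p_th_\alpha+\dv(Vh_\alpha)=G(h)\psi_\alpha+R_\alpha,\qquad\|R_\alpha\|_2\les b\|u\| .
\end{equation}

\smallskip\noindent\emph{Step 3: The equation for $\psi_\alpha$.}
The second equation of (WW) reads $\p_t\psi=B\p_th-h-\frac12(|V|^2+B^2)$. Differentiating it and $\p_th=B-V\cdot\nabla h$, and using \eqref{VB}, we get
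\[
D_t\p_j\psi-BD_t\p_jh+\p_jh=0,\qquad D_t\p_jh=\p_jB-\p_jV\cdot\nabla h .
\]
Write $\p^\alpha=\p^\beta\p_j$ and apply $\p^\beta$ to the first identity. This gives
\begin{equation}\label{eqpsi}
D_t\psi_\alpha+ah_\alpha=S_\alpha,\qquad\|S_\alpha\|_{H^{1/2}}\les b\|u\|,
\end{equation}
where
\[
S_\alpha=[\p^\beta,B](\p_jB-\p_jV\cdot\nabla h)-\sum_{0<\gamma\le\beta}\binom\beta\gamma\p^\gamma V\cdot\big(\p^{\alpha-\gamma}V+[\p^{\alpha-\gamma},B]\nabla h\big).
\]
The bound follows from \eqref{moser}, since each term is a product of two or three components of $(\nabla V,\nabla B,\nabla h)$ carrying $N-2$ derivatives in total.

\smallskip\noindent\emph{Step 4: Equivalence of norms.}
For the same reason, $\psi_\alpha-\p^\beta V_j=[\p^\beta,B]\p_jh$ is $O(b\|u\|)$ in $H^{1/2}$. Hence $\cE\les\|u\|^2$ and $\|\nabla^NV\|_{H^{-1/2}}\les\cE^{1/2}+b\|u\|$. Next, $B=D_th$ and \eqref{eqh} give
\[
\p^\alpha B=G(h)\psi_\alpha+R_\alpha+[\p^\alpha,V]\cdot\nabla h-h_\alpha\dv V .
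\]
The term $\p^\alpha V\cdot\nabla h$ of the commutator is $O(b\|u\|)$ in $H^{-1/2}$. Its other terms and $h_\alpha\dv V$ are $O(b\|u\|)$ in $L^2$, by \eqref{moser} applied to $(\nabla V,\nabla^2h)$. Finally, $\|(V,B)\|_{H^{-1/2}}\les\|\omega\psi\|_2$ by \eqref{VB}. Altogether $\|u\|\les\cE^{1/2}+b\|u\|$, and the last term can be absorbed.

\smallskip\noindent\emph{Step 5: The energy identity.}
Let $\theta$ solve $\Nb\cdot(A\Nb\theta)=0$ with trace $\psi_\alpha$. By \eqref{eqh} and \eqref{eqpsi},
\begin{multline*}
\frac d{dt}\int ah_\alpha^2+\psi_\alpha G(h)\psi_\alpha
=\int(D_ta-a\dv V)h_\alpha^2+2ah_\alpha R_\alpha+2S_\alpha G(h)\psi_\alpha\\
+\int_{\R^3_-}\p_tA\,\Nb\theta\cdot\Nb\theta-2\int(V\cdot\nabla\psi_\alpha)\,G(h)\psi_\alpha .
\end{multline*}
The last integral equals $\int_{\R^3_-}\Nb(V\cdot\nabla\theta)\cdot A\Nb\theta$. Since $A$ is symmetric, one integration by parts in $x$ bounds it by $Cb\,|\Nb\theta|_0^2$. So every term is $O(b\cE)$.

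To justify this computation, apply it to $(\Gamma h_\alpha,\Gamma\psi_\alpha)$ with $\Gamma=e^{\nu\Delta}$, and let $\nu\to0$. The additional source terms in \eqref{eqh} and \eqref{eqpsi} are $\dv[V,\Gamma]h_\alpha+[\Gamma,G(h)]\psi_\alpha$ and $[V\cdot\nabla,\Gamma]\psi_\alpha+[a,\Gamma]h_\alpha$. They tend boundedly to zero in $L^2$ and $H^{1/2}$ respectively, by Friedrichs' lemma. For the commutator with $G(h)$, first apply Lemma~\ref{flux} to $\Gamma\theta$ with $F=[\Gamma,A]\Nb\theta$.
\end{proof}

\section{Size and symmetries of the nonlinearity}\label{sec:nonlin}

The system (WW) can be written
\[
(\p_t+i\omega)u=\cN(u):=E^*(M\Nb\varphi)+i\omega\cP,\qquad\cP=\tfrac12(1+|\nabla h|^2)B^2-\tfrac12|\nabla\psi|^2 .
\]
Split $\cN=\cN_2+\cN_{\ge3}$, where $\cN_2$ is the quadratic part:
\begin{equation}\label{N2}
\cN_2(u)=-\dv(h\nabla\psi)-\Lambda(h\Lambda\psi)+\tfrac i2\,\omega\big((\Lambda\psi)^2-|\nabla\psi|^2\big).
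\end{equation}
The first two terms are the classical expression \cite{CS} for $E^*(M_1E\psi)$. To check it, integrate by parts in $\int M_1E\psi\cdot E\chi$. The interior terms cancel by harmonicity, and $\int h(\nabla\psi\cdot\nabla\chi-\Lambda\psi\,\Lambda\chi)$ remains.

\subsection*{Estimates in weighted spaces}
Let $m=\min(\jx,R)$ with $1\le R\le\infty$. Outside Appendix~\ref{app:weight}, only $m=1$ and $m=\jx$ occur. Let $L^p(m)$ be the Lebesgue space of the measure $m^2dx$, or of $m^2dx\,dz$ on $\R^3_-$. Let $W^{k,p}(m)$ be the corresponding Sobolev space, counting horizontal derivatives only. Define
\[
\|F\|_{Y^k_p(m)}=\sum_{j\in\mathbb Z}2^{kj_+}\|P_jF\|_{L^p(m)},\qquad
\|F\|_{Z^k_p(m)}=\sum_{j\in\mathbb Z}2^{kj_++(\frac12-\kappa)j_-}\|P_jF\|_{L^p(m)} .
\]
Thus $Z^k_p(m)\subset Y^k_p(m)$, and the $Z$ norm records vanishing at frequency zero. We omit $m$ when $m=1$. All constants are independent of $R$.

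\begin{proposition}\label{nonlin}
Let $0\le k\le16$ and let $\|u\|_{Y^{k+4}_\infty}$ be small. Suppose that $m=1$ and $3\le p\le6$, or that $m$ is arbitrary and $p\in\{4,6\}$. Then
\begin{equation}\label{quad}
\|(V,B)-(\nabla\psi,\Lambda\psi)\|_{W^{k,p/2}(m)}+\|\cN(u)\|_{Y^k_{p/2}(m)}\les\|u\|_{Y^{k+4}_p(m)}^2 .
\end{equation}
If in addition $m=1$ or $p=6$, then
\begin{equation}\label{cub}
\|\cN_{\ge3}(u)\|_{Z^k_{p/3}(m)}\les\|u\|_{Y^{k+4}_p(m)}^3 .
\end{equation}
\end{proposition}

\begin{proof}
Let $r=\|u\|_{Y_p^{k+4}(m)}$ and $n=k+3$. For fixed $z$, the operator $EP_j$ is $2^je^{c2^jz}$ times a block at frequency $2^j$, in the sense of Lemma~\ref{blocks}. Integrating in $z$, we obtain
\[
\|EP_jg\|_{L^p(m)}\les2^{j(1-1/p)}\|P_jg\|_{L^p(m)},\qquad
\|P_jE^*F\|_{L^q(m)}\les2^{j/q+\kappa j_-/10}\|F\|_{L^q(m)},
\]
the second bound holding for $q\ge2$, and for $q\ge1$ if $m=1$. For such $q$, therefore, $E^*$ maps $W^{n,q}(m)$ into $Y_q^{k+1}(m)$ if $q\le6$, and into $Z_q^{k+1}(m)$ if $q\le2$. Similarly, $\omega$ maps $W^{k+1,q}(m)$ into $Z^k_q(m)$.

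By the first bound, $\Nb\eta=Eh$ and $E\psi$ are $O(r)$ in $W^{n,p}(m)$. They are also small in $W^{n,\infty}$. The same holds for $\nabla h$, $\nabla\psi$ and $\Lambda\psi$. By Lemma~\ref{blocks}, the Neumann series in \eqref{DN} converges in $W^{n,p}(m)$. H\"older's inequality now shows that $M\Nb\varphi$ is $O(r)$ in $W^{n,p}(m)$ and $O(r^2)$ in $W^{n,p/2}(m)$. Apply $E^*$ and use \eqref{VB}. We find that $B$ is $O(r)$ in $W^{k+1,p}(m)$, and that $B-\Lambda\psi$, $V-\nabla\psi$ and $\cP$ are $O(r^2)$ in $W^{k+1,p/2}(m)$. This proves \eqref{quad}.

If $m=1$ or $p=6$, then $\Pi$ is also bounded on $L^{p/2}(m)$. Hence
\begin{gather*}
M\Nb\varphi-M_1E\psi=(M-M_1)\Nb\varphi-M_1\Pi M\Nb\varphi,\\
2\cP-(\Lambda\psi)^2+|\nabla\psi|^2=|\nabla h|^2B^2+(B+\Lambda\psi)(B-\Lambda\psi)
\end{gather*}
are $O(r^3)$ in $W^{n,p/3}(m)$ and $W^{k+1,p/3}(m)$ respectively. Applying $E^*$ and $\omega$ gives \eqref{cub}.
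\end{proof}

The proof uses only convergent power series and H\"older's inequality, so it also applies to complex valued $h$ and $\psi$. The maps in Proposition~\ref{nonlin} are thus holomorphic functions of $(h,\omega\psi)$ on a small ball of $Y_p^{k+5}\subset Y_\infty^{k+4}$. Cauchy's inequalities then bound their derivatives.

\begin{lemma}\label{bbound}
If $\|u\|_{Y_6^{20}}$ is small, then $b\les\|u\|_{W^{4,\infty}}+\|u\|_{Y_6^{20}}^2$.
\end{lemma}

\begin{proof}
Let $r=\|u\|_{Y_6^{20}}$. Use the equation, \eqref{quad} with $p=6$, Cauchy's inequalities and the embedding $Y_3^{k+1}\subset Y_6^k$. We find that $\p_t^lu-(-i\omega)^lu$ is $O(r^2)$ in $Y_6^{20-6l}$ for $l=1,2$. By the chain rule, $(V,B)-(\nabla\psi,\Lambda\psi)$ and its first two time derivatives are then $O(r^2)$ in $W^{3,3}\subset W^{2,\infty}$. So, up to $O(r^2)$, each term of $b$ comes from applying to $u$ and $\bar u$ homogeneous multipliers of degree between $\frac12$ and $\frac52$, possibly followed by $e^{z\Lambda}$. These map $W^{4,\infty}$ into $L^\infty$.
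\end{proof}

\subsection*{Symmetries}
Identify $\R^2$ with $\mathbb C$. For $\lambda\in\mathbb C\setminus\{0\}$ let $\tau_\lambda F(x)=|\lambda|^{-1}F(\lambda x)$. Dilating and rotating the fluid domain shows that
\begin{equation}\label{sym}
\omega\tau_\lambda=|\lambda|^{1/2}\tau_\lambda\omega,\qquad\cN(\tau_\lambda u)=|\lambda|^{1/2}\tau_\lambda\cN(u).
\end{equation}
The second identity holds for $\cN_2$ and $\cN_{\ge3}$ separately.

\section{Normal form transform}\label{sec:nf}

Let $\cT_\mu$ be the bilinear multiplier with symbol $\mu(\xi_1,\xi_2)$, and let $\xi=\xi_1+\xi_2$ be the output frequency. Put $u_+=u$ and $u_-=\bar u$. By \eqref{N2}, $\cN_2(u)=\sum_\iota\cT_{\mu_\iota}(u_{\iota_1},u_{\iota_2})$, where $\iota\in\{+,-\}^2$ and each $\mu_\iota$ is a linear combination of
\[
\mu_1=\frac{\xi\cdot\xi_2-|\xi||\xi_2|}{|\xi_2|^{1/2}},\qquad
\mu_2=|\xi|^{1/2}\,\frac{\xi_1\cdot\xi_2+|\xi_1||\xi_2|}{|\xi_1|^{1/2}|\xi_2|^{1/2}} .
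\]
Define
\[
\phi_\iota=|\xi|^{1/2}-\iota_1|\xi_1|^{1/2}-\iota_2|\xi_2|^{1/2},\qquad
Q(F,F')=\sum_\iota\cT_{i\mu_\iota/\phi_\iota}(F_{\iota_1},F'_{\iota_2}).
\]
With this choice the quadratic terms cancel:
\begin{equation}\label{nf}
(\p_t+i\omega)\big(u+Q(u,u)\big)=\cC(u):=\cN_{\ge3}(u)+Q(\cN(u),u)+Q(u,\cN(u)).
\end{equation}
The symbols of $Q$ are rotation invariant and homogeneous of degree one. So \eqref{sym} gives
\begin{equation}\label{symC}
\cC(\tau_\lambda u)=|\lambda|^{1/2}\tau_\lambda\cC(u).
\end{equation}

\begin{lemma}\label{bilinear}
Let $\frac1q=\frac1{p_1}+\frac1{p_2}\le1$ with $p_1,p_2<\infty$, and suppose that $m=1$ or $q=2$. Then, for $0\le k\le 19$,
\[
\|Q(F,F')\|_{Z^k_q(m)}\les\|F\|_{Y_{p_1}^{k+1}(m)}\|F'\|_{Y_{p_2}^{k+1}(m)} .
\]
\end{lemma}

\begin{proof}
Localize $\xi,\xi_1,\xi_2$ to sizes $2^j,2^{j_1},2^{j_2}$. Let $\ell$ be the smallest and $L$ the largest of these; the middle one is comparable to $L$. Take as coordinates the smallest frequency divided by $\ell$ and one of the others divided by $L$. Write $\sigma=O(c)$ if $\sigma$ and each of its derivatives in these coordinates are $\les c$. The difference of the two large lengths is $O(\ell)$, being the difference of their squares divided by their sum.

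We claim that
\[
\mu_1,\mu_2=O\big((\ell\,2^jL)^{1/2}\big),\qquad 1/\phi_\iota=O(\ell^{-1/2}).
\]
The first bound is immediate, except for $\mu_1$ when $\xi_1$ is smallest and for $\mu_2$ when $\xi$ is smallest. In those two cases the numerators are $O(\ell^2)$, because
\[
2(\xi\cdot\xi_2-|\xi||\xi_2|)=(|\xi|-|\xi_2|)^2-|\xi_1|^2,\qquad
2(\xi_1\cdot\xi_2+|\xi_1||\xi_2|)=|\xi|^2-(|\xi_1|-|\xi_2|)^2 .
\]
For the second bound, the three lengths $r_1\le r_2\le r_3$ are the sides of a triangle. Hence
\[
|\phi_\iota|\ge\sqrt{r_1}+\sqrt{r_2}-\sqrt{r_1+r_2}\ge(2-\sqrt2)\sqrt{r_1}.
\]
If the two large square roots enter $\phi_\iota$ with opposite signs, then $\phi_\iota=O(\ell^{1/2})$. Otherwise $\phi_\iota=O(L^{1/2})$ and $|\phi_\iota|\gtrsim L^{1/2}$. The claim follows in both cases.

The localized symbol of $Q$ is thus $O(2^{j/2}L^{1/2})$ and compactly supported in our coordinates. By Fourier inversion in these coordinates, the localized operator is $2^{j/2}L^{1/2}$ times a rapidly convergent superposition of operators $K(K_1F\cdot K_2F')$. Here $K,K_1,K_2$ are blocks at frequencies $2^j,2^{j_1},2^{j_2}$, with constants growing polynomially in the Fourier variable. Lemma~\ref{blocks} and H\"older's inequality give
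\[
\|P_jQ(P_{j_1}F,P_{j_2}F')\|_{L^q(m)}\les2^{j/2+\kappa j_-/10}L^{1/2}\|P_{j_1}F\|_{L^{p_1}(m)}\|P_{j_2}F'\|_{L^{p_2}(m)} .
\]
Sum over $2^j\les L\sim\max(2^{j_1},2^{j_2})$, and then over $j_1$ and $j_2$.
\end{proof}

Proposition~\ref{nonlin}, Lemma~\ref{bilinear} and Cauchy's inequalities give the only estimates on $\cC$ that we shall use.

\begin{corollary}\label{Cbound}
Let $3\le p\le6$, and let $u,u'$ lie in a ball of small radius $r$ about $0$ in $Y_p^{20}$. Then
\[
\|\cC(u)\|_{Z^6_{p/3}}\les r^3,\qquad\|\cC(u)-\cC(u')\|_{Z^6_{p/3}}\les r^2\|u-u'\|_{Y_p^{20}} .
\]
Moreover, $\|\cC(u)\|_{Z_2^6(\jx)}\les\|u\|^3_{Y_6^{20}(\jx)}$.
\end{corollary}

Integrating \eqref{nf}, we obtain
\begin{equation}\label{duhamel}
f(t)=f_0+g_2(2)-g_2(t)+g_3(t),\qquad
g_2=e^{it\omega}Q(u,u),\qquad g_3=\int_2^te^{is\omega}\cC(u(s))\,ds .
\end{equation}

\section{Estimates for the quadratic terms}\label{sec:quad}

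In this section and the next, $u$ is a solution on $[2,T_*]$ whose $X$ norm, restricted to this interval, is at most a small number $\epsilon_1$.

\subsection*{Consequences of the bound in $X$}

\begin{lemma}\label{control}
For $3\le p\le6$,
\[
\|u\|_{Y_p^{20}}\les\epsilon_1t^{-1+\frac2p+\kappa},\qquad
\|u\|_{Y_p^{20}(\jx)}\les\epsilon_1t^{-1+\frac2p+\kappa}\,t^{\frac{2+\delta}p}.
\]
\end{lemma}

\begin{proof}
By Bernstein's inequality, $\|P_ju\|_\infty\les\epsilon_1\min(2^j,t^{-1},t^\delta2^{-(N-2)j})$. Take a geometric mean, with weight $1-\kappa/2$ on $t^{-1}$. Since $\kappa(N-2)/2\ge80$, we get
\begin{equation}\label{dyadic}
\|P_ju\|_\infty\les\epsilon_1t^{-1+\kappa}\,2^{-\kappa j_-/2-80j_+}.
\end{equation}
Next, $\|u\|_2\le\epsilon_1$, and \eqref{frac} gives $\|\jx u\|_2\les\|\jx f\|_2+t\|\omega^{-1}f\|_2\les\epsilon_1t^{1+\delta/2}$. Insert these bounds in
\begin{equation}\label{interp}
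\|P_ju\|_{L^p(m)}\les\big(2^{\kappa j_-/10}\|u\|_{L^2(m)}\big)^{2/p}\,\|P_ju\|_\infty^{1-2/p}
\end{equation}
and sum over $j$, using $1-\frac2p\ge\frac13$.
\end{proof}

We also need two linear bounds, valid for $s\ge1$:
\begin{align}
\|e^{is\omega}F\|_D&\les\|F\|_{Y_1^6}+s\|F\|_{Y_2^6},\label{linD}\\
\|xe^{is\omega}F\|_2&\les\|F\|_{Z_2^0(\jx)}+s\|F\|_{Z_q^0},\qquad\text{where }\tfrac2q=1+\kappa.\label{linx}
\end{align}
For the first, use \eqref{disp} when $t\ge2s$ and Bernstein's inequality when $t\le2s$. For the second, the left side is at most $\|xF\|_2+s\|\omega^{-1}F\|_2$, and $\|P_jF\|_2\les2^{\kappa j}\|P_jF\|_q$.

\subsection*{Decay of the quadratic terms}
By Lemmas~\ref{bilinear} and~\ref{control},
\[
\|e^{-it\omega}g_2(t)\|_{W^{4,\infty}}\les\|Q(u,u)\|_{Y_3^5}\les\|u\|_{Y_6^{20}}^2\les\epsilon_1^2/t .
\]
At the initial time, $\|u_0\|_{Y_2^8}\les\|\omega^{-1}u_0\|_2+\|u_0\|_{H^9}\les\epsilon_1$. So \eqref{linD} and Lemma~\ref{bilinear} give $\|g_2(2)\|_D\les\epsilon_1^2$.

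\subsection*{Weighted bound for the quadratic terms}
By \eqref{linx} and the same two lemmas,
\[
\|xg_2(t)\|_2\les\|u\|^2_{Y_4^{20}(\jx)}+t\|u\|^2_{Y^{20}_{2q}}\les\epsilon_1^2\big(t^{\delta/2+2\kappa}+t^{3\kappa}\big)\les\epsilon_1^2t^\delta .
\]

\section{Estimates for terms of order 3 and higher}\label{sec:cubic}

\subsection*{Weighted bound}
By \eqref{linx}, Corollary~\ref{Cbound} and Lemma~\ref{control},
\[
\|xg_3(t)\|_2\les\int_2^t\Big(\|u\|^3_{Y_6^{20}(\jx)}+s\|u\|_{Y_{3q}^{20}}^3\Big)ds
\les\epsilon_1^3\int_2^t\big(s^{-1+\delta/2+3\kappa}+s^{-1+4\kappa}\big)ds\les\epsilon_1^3t^\delta .
\]

\subsection*{The averaging lemma}

\begin{lemma}\label{average}
For $0<\rho\le\frac12$,
\[
\|g\|_D\les\rho^{-2}\|g\|_{Y_2^6}+\sup_{|\lambda-1|\le\rho}\|\tau_\lambda g-g\|_D .
\]
\end{lemma}

\begin{proof}
Let $\chi_\rho(\lambda)=\rho^{-2}\chi((\lambda-1)/\rho)$, where $\chi\ge0$ is smooth, has integral one and is supported in the unit disc. Set $g^\rho=\int_{\mathbb C}\chi_\rho(\lambda)\,\tau_\lambda g\,d\lambda$. Then $\|g-g^\rho\|_D$ is at most the supremum above.

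The Fourier transform of $\tau_\lambda g$ is $|\lambda|^{-3}\widehat g(\xi/\bar\lambda)$. The substitution $\zeta=\xi/\bar\lambda$ gives
\[
\widehat{g^\rho}(\xi)=\int\frac{\chi_\rho(\bar\xi/\bar\zeta)}{|\xi||\zeta|}\,\widehat g(\zeta)\,d\zeta .
\]
This kernel is supported in $|\xi-\zeta|\le\rho|\zeta|$, and its $\xi$ derivatives of order $l\le2$ are $\les(\rho|\xi|)^{-2-l}$. By the Cauchy--Schwarz inequality, Plancherel's theorem and Schur's test,
\[
\|P_jg^\rho\|_1\les2^{-j}\|\langle2^jx\rangle^2P_jg^\rho\|_2\les2^{-j}\rho^{-2}\sum_{|j'-j|\les1}\|P_{j'}g\|_2 .
\]
Finally, \eqref{disp} gives $\|g^\rho\|_D\les\sum_j2^{3j/2+4j_+}\|P_jg^\rho\|_1\les\rho^{-2}\|g\|_{Y_2^6}$.
\end{proof}

\subsection*{Decay}

\begin{proposition}\label{gain}
Let $I=[T,T']\subset[2,T_*]$ with $T'\le2T$, and let $g_I=\int_Ie^{is\omega}\cC(u(s))\,ds$. Then
\[
\|g_I\|_D\les\epsilon_1^3\,T^{-1/25}.
\]
\end{proposition}

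\begin{proof}
We apply Lemma~\ref{average} with $\rho=\frac12T^{-1/3}$. By Corollary~\ref{Cbound} and Lemma~\ref{control}, with $p=3$ and $p=6$,
\begin{equation}\label{crude}
\|\cC(u(s))\|_{Y_1^6}+T\|\cC(u(s))\|_{Y_2^6}\les\epsilon_1^3T^{-1+3\kappa},\qquad s\in I .
\end{equation}
In particular $\rho^{-2}\|g_I\|_{Y_2^6}\les\epsilon_1^3T^{-1/3+3\kappa}$. It remains to estimate $\tau_\lambda g_I-g_I$ for $|\lambda-1|\le\rho$.

\smallskip\noindent\emph{Step 1: Transforming the integral.}
Let $u_\lambda(s)=\tau_\lambda u(|\lambda|^{1/2}s)$ and $I_\lambda=|\lambda|^{-1/2}I$. By \eqref{sym}, \eqref{symC} and a change of the time variable,
\[
\tau_\lambda g_I=\int_{I_\lambda}e^{is\omega}\cC(u_\lambda(s))\,ds .
\]
On $I_\lambda$, the function $u_\lambda$ obeys \eqref{dyadic}, the first bound of Lemma~\ref{control}, and \eqref{crude}. The symmetric difference of $I$ and $I_\lambda$ has measure $\les\rho T$. By \eqref{linD}, it contributes $\les\epsilon_1^3\rho T^{3\kappa}$ to $\|\tau_\lambda g_I-g_I\|_D$.

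\smallskip\noindent\emph{Step 2: Comparing $u_\lambda$ with $u$.}
Let $s\in I\cap I_\lambda$ and $s'=|\lambda|^{1/2}s$. Then $e^{is\omega}u_\lambda(s)=\tau_\lambda f(s')$, so
\[
\|u_\lambda(s)-u(s)\|_2\les\|f(s')-f(s)\|_2+\|\tau_\lambda f(s)-f(s)\|_2 .
\]
By \eqref{quad} with $p=4$, $\|\p_tf\|_2=\|\cN(u)\|_2\les\epsilon_1^2T^{-1+2\kappa}$ on $I$. So the first term is $\les\epsilon_1^2\rho T^{2\kappa}$.

For the second term, split $f=f_{\rm lo}+f_{\rm hi}$ smoothly at frequency $\rho^{-1/2}$. Then $\|f_{\rm hi}\|_2\les\rho^{1/2}\|f\|_{H^1}$, while
\[
\|\tau_\lambda f_{\rm lo}-f_{\rm lo}\|_2\les\rho\big(\|f_{\rm lo}\|_2+\||x|\nabla f_{\rm lo}\|_2\big)\les\rho^{1/2}\|\jx f\|_2 .
\]
Altogether $\|u_\lambda(s)-u(s)\|_2\les\epsilon_1\rho^{1/2}T^\delta\les\epsilon_1T^{-1/7}$. Apply \eqref{interp} to $u_\lambda-u$, using this bound for the first factor and \eqref{dyadic} for the second. Since $\frac2p\ge\frac13$, we obtain
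\[
\|u_\lambda(s)-u(s)\|_{Y_p^{20}}\les\epsilon_1T^{-1+\frac2p+\kappa}\,T^{-1/21},\qquad p=3,6 .
\]

\smallskip\noindent\emph{Step 3: Conclusion.}
By the Lipschitz bound in Corollary~\ref{Cbound}, the difference $\cC(u_\lambda)-\cC(u)$ satisfies \eqref{crude} on $I\cap I_\lambda$ with an extra factor $T^{-1/21}$. By \eqref{linD}, this interval contributes $\les\epsilon_1^3T^{3\kappa-1/21}$. Since $\kappa\le1/500$, all the contributions are $\les\epsilon_1^3T^{-1/25}$.
\end{proof}

Cutting $[2,t]$ into dyadic intervals gives $\|g_3(t)\|_D\les\epsilon_1^3$. In particular $\|e^{-it\omega}g_3(t)\|_{W^{4,\infty}}\les\epsilon_1^3/t$.

\section{Global existence and scattering}\label{sec:end}

\begin{proof}[Proof of the Theorem]
By \eqref{data} and \eqref{frac} we have $\psi_0\in L^2$, and hence $\psi_0\in H^N$. By Lemma~\ref{bbound}, $a\ge\frac12$ initially. So a local solution exists. By Lemma~\ref{persist}, all the quantities in the $X$ norm are finite and continuous in time while $u$ is small.

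Suppose that the $X$ norm on $[2,T_*]$ is at most $\epsilon_1$. Lemmas~\ref{bbound} and~\ref{control} give $b\les\epsilon_1/t$. By Proposition~\ref{energy} and Gronwall's lemma,
\[
\|u\|_{\cH^N}\les\varepsilon t^{C\epsilon_1}\le\varepsilon t^\delta .
\]
Conservation of the Hamiltonian gives $\|u\|_2\les\varepsilon$. Formula \eqref{duhamel} and Sections~\ref{sec:quad} and~\ref{sec:cubic} give
\[
t\|u\|_{W^{4,\infty}}+t^{-\delta}\|xf\|_2\les\varepsilon+\epsilon_1^2 .
\]
Thus the $X$ norm on $[2,T_*]$ is at most $C_1(\varepsilon+\epsilon_1^2)$, with $C_1\ge1$ independent of $T_*$ and $\epsilon_1$. Choose $\epsilon_1=4C_1\varepsilon$. For small $\varepsilon$, this improves the assumed bound by a factor of two.

By continuity, the bound holds as long as the solution exists. It keeps $a\ge\frac12$. It also keeps $\|u\|_{\cH^N}$ and $\|\p_t\psi\|_2$, and hence $\|\psi\|_{H^N}$, bounded on bounded time intervals. The solution is therefore global.
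\end{proof}

\begin{proof}[Proof of Corollary~\ref{scat}]
Let $t\le t'\le2t$. By \eqref{duhamel}, \eqref{crude} and the bound $\|g_2\|_2\les\|u\|_{Y_4^{20}}^2$, we have $\|f(t')-f(t)\|_2\les t^{-1+3\kappa}$. The same difference is $\les t^\delta$ in $H^{N-1/2}\cap L^2(\jx^2dx)$. Interpolating with weight $2\delta$ on the first bound, it is $\les t^{-\delta/2}$ in the stated space. This is summable over dyadic $t$.
\end{proof}

\appendix

\section{Tools from linear harmonic analysis}\label{app:lin}

Stationary phase and scaling give the dispersive estimate
\begin{equation}\label{disp}
\|e^{-it\omega}P_jF\|_\infty\les|t|^{-1}2^{3j/2}\|P_jF\|_1 .
\end{equation}
Fractional integration and H\"older's inequality give
\begin{equation}\label{frac}
\|\omega^{-1}F\|_2\les\|F\|_{4/3}\les\|F\|_2^{1/2}\|xF\|_2^{1/2}.
\end{equation}
A \emph{block at frequency $2^j$} is a convolution operator on $\R^2$ with kernel bounded by $C2^{2j}\langle2^jx\rangle^{-5}$.

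\begin{lemma}\label{blocks}
Let $m=\min(\jx,R)$. The following bounds are uniform in $j$ and $R$.
\begin{enumerate}
\item A block is bounded on $L^p(m)$ for $2<p\le\infty$, and for $1\le p\le\infty$ if $m=1$. Its norm on $L^2(m)$ is $\les2^{\kappa j_-/10}$.
\item The projection $\Pi$ is bounded on $L^p(m)$ for $2<p<\infty$, and for $1<p<\infty$ if $m=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1<p<\infty$, the Hardy--Littlewood maximal function and the Riesz transforms are bounded on $L^p(w\,dx)$ whenever $w$ is a Muckenhoupt $A_p$ weight, with bounds controlled by its $A_p$ constant \cite[Chapter V]{St}. For $p>2$ the weight $\jx^2$ belongs to $A_p(\R^2)$, and the minimum of two $A_p$ weights is an $A_p$ weight with controlled constant. So $m^2$ lies in $A_p(\R^2)$, and hence in $A_p(\R^3)$, uniformly in $R$.

Extend the horizontal components of a vector field oddly in $z$, and the vertical one evenly. Then $\Pi$ becomes a matrix of double Riesz transforms on $\R^3$, which proves (2).

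Blocks are dominated by the maximal function and have integrable kernels, which proves the first assertion of (1). Since $m(x)\les m(y)\langle x-y\rangle$, a block has norm $\les2^{2j_-}$ on $L^1(m)$. Interpolating this with the bound for some $p>2$ close to $2$ gives the bound on $L^2(m)$.
\end{proof}

\section{Persistence of the weight}\label{app:weight}

\begin{lemma}\label{persist}
Let $u$ be a local solution on $[2,T_*]$ with $N\ge12$, with $\|u\|_{Y_\infty^4}$ small, and with $xf_0\in L^2$. Then $xf\in C([2,T_*];L^2)$.
\end{lemma}

\begin{proof}
Constants may now depend on $T_*$ and on the unweighted norms of $u$. The formula for $\cN$ shows that $\omega^{-1}\cN(u)$ is bounded in $L^2$. By \eqref{frac} and the equation, so is $\omega^{-1}u$. In particular $xu_0\in L^2$.

For $\zeta\in\R^2$ let $e_\zeta=e^{i\zeta\cdot x}-1$. Since $\big||\xi+\zeta|^{1/2}-|\xi|^{1/2}\big|\le|\zeta||\xi|^{-1/2}$, the equation for $e_\zeta u$ gives
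\[
\|e_\zeta u(t)\|_2\le\|e_\zeta u_0\|_2+\int_2^t\big(|\zeta|\,\|\omega^{-1}u\|_2+\|e_\zeta\cN(u)\|_2\big)\,ds .
\]
Multiply by $R$ and take the quadratic mean over $|\zeta|\le1/R$. The quadratic mean of $R|e_\zeta(x)|$ is comparable to $\min(|x|,R)$. Hence, with $m=\min(\jx,R)$,
\[
\|mu(t)\|_2\les1+\int_2^t\|m\cN(u)\|_2\,ds .
\]
By \eqref{quad} with $p=4$, \eqref{interp} and Bernstein's inequality,
\[
\|m\cN(u)\|_2\les\|u\|_{Y_4^4(m)}^2\les\|mu\|_2\|u\|_{H^{11}} .
\]
Apply Gronwall's lemma and let $R\to\infty$. It follows that $xu$ and $x\cN(u)$ are bounded in $L^2$. So is $\p_t(xf)=xe^{it\omega}\cN(u)$.
\end{proof}

\section{The top order norm}\label{app:loss}

We show that $\cH^N$ cannot be replaced by $H^N$ in the Theorem.

\begin{proposition}\label{loss}
Let $N$ be large and $\varepsilon$ small. There is a sequence of Schwartz data $(h_0,\psi_0)$ with $\|u_0\|_{H^N}+\|xf_0\|_2+\|f_0\|_D\les\varepsilon$, along which $\sup_{2\le t\le3}\|u(t)\|_{H^N}\to\infty$.
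\end{proposition}

\begin{proof}
Fix a real function $\chi\ne0$ with $\widehat\chi\in C_c^\infty$, and take
\[
\psi_0=\varepsilon\chi,\qquad h_0=\varepsilon L^{-N}\chi\cos(Lx_1),\qquad L\to\infty .
\]
The stated bounds on the data hold, by \eqref{linD} for the last one. By \eqref{compare}, the Theorem applies with $N-1$ in place of $N$, so $b\les\varepsilon$. Proposition~\ref{energy}, at orders $N+2$ and $N$, shows that the solutions stay in $\cH^{N+2}$ and that $\cE(t)\sim\cE(2)$ on $[2,3]$.

At $t=2$ we have $B\to\varepsilon\Lambda\chi$ uniformly. Thus, for $\alpha=(N,0)$,
\[
\psi_\alpha(2)=\varepsilon\p^\alpha\chi-\varepsilon^2(\chi\Lambda\chi)\cos(Lx_1+N\pi/2)+o(1)\quad\text{in }L^2 .
\]
Since $\chi\Lambda\chi\ne0$, it follows that $\cE(2)\to\infty$.

Suppose that $\|u\|_{H^N}$ were bounded on $[2,3]$ along a subsequence. Then all the $h_\alpha$ and $\psi_\alpha$ would be bounded in $L^2$. By \eqref{eqh} and \eqref{eqpsi},
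\[
\frac d{dt}\int h_\alpha\psi_\alpha=\int\psi_\alpha G(h)\psi_\alpha+R_\alpha\psi_\alpha+S_\alpha h_\alpha-ah_\alpha^2 .
\]
Summing over $\alpha$ and integrating over $[2,3]$ gives $\cE(2)\les1+\cE(2)^{1/2}$, a contradiction.
\end{proof}

\end{document}
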